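\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Reaching the capacity limit of collective atomic quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully polarized sample of $N$ atoms with $d$ sublevels, coupled uniformly to
light, provides $d-1$ oscillators for storing quantum information. We show that
a partially polarized sample stores $d(d-1)/2$ optical modes, one in every
atomic coherence. For the $F=4$ level of cesium this is 36 modes instead of 8.
The Faraday interaction and global control of the sublevels suffice to write
all of them in parallel, with added noise $O(1/N)$. A sequence of chirped pulses
attains the exact capacity of a permutation-invariant memory,
$[d(d-1)/2]\log_2N+O(1)$ qubits. No collective scheme can store more.
\end{abstract}

\maketitle

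Quantum repeaters become faster when their memories hold many optical modes at
once \cite{Simon07}. Atomic vapors probed by off-resonant light are among the
simplest quantum memories \cite{Julsgaard,Hammerer10}. Large mode numbers are
usually obtained from spin waves with different spatial profiles
\cite{Spatial}, which last only while the atoms keep their positions. In a
coated cell the atoms cross the beam many times, light couples to all of them
equally \cite{Borregaard16}, and only permutation-invariant degrees of freedom
remain. We call such a memory collective. Opatrn\'y and Fiur\'a\v{s}ek
\cite{OF05} showed that it can still hold more than one mode. They reached a
second Zeeman coherence by a four-photon Raman process, derived beam-splitter
and squeezing Hamiltonians for it, and suggested cascaded processes for higher
coherences. Kurucz and M{\o}lmer \cite{KM10} found that $d$-level atoms in a
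common pure state provide $d-1$ oscillators. This count underlies later work on
multilevel ensembles \cite{Later}, and to our knowledge no collective memory
with more modes has been proposed.

In this Letter we raise the number of modes to
\begin{equation}
 M=d(d-1)/2
\end{equation}
and show that this is the limit. We first couple every coherence to its own
optical mode, using two-photon processes only. We then bound the error of
storing and retrieving all $M$ modes in parallel at finite atom number $N$
[Eq.~(\ref{noise})]. Finally we show that the same couplings, suitably chirped,
store the largest Hilbert space that any collective memory can hold
[Eq.~(\ref{capacity})]. Its size in qubits is asymptotically $d/2$ times the
limit for a fully polarized sample. These results are derived for the coherent
interaction, without the Holstein--Primakoff approximation. Decoherence is
estimated at the end.

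The idea is to give up full polarization. Let each atom be in the state
$\rho=\sum_jp_j|j\rangle\langle j|$ with $p_1>\dots>p_d\ge0$. We write
$\sigma_{jk}=|j\rangle\langle k|$ and $S_{jk}=\sum_{s=1}^N\sigma_{jk}^{(s)}$,
so that
\begin{equation}
 [S_{jk},S_{lm}]=\delta_{kl}S_{jm}-\delta_{jm}S_{lk}.
 \label{comm}
\end{equation}
For each pair $j<k$ we define
\begin{equation}
 b_{jk}=S_{jk}/\sqrt{w_{jk}},\qquad w_{jk}=N(p_j-p_k).
\end{equation}
On average these operators obey the commutation relations of $M$ independent
oscillators, with thermal occupations $p_k/(p_j-p_k)$. The thermal noise does no
harm, because a beam-splitter interaction sends it away with the light while the
signal is written. No further oscillators can be formed from sums of single-atom
operators. Indeed, in any state of the sample the mean commutator of
$\sum_sB^{(s)}$ and $\sum_sC^{(s)}$ is $N\sum_{jk}(p_j-p_k)B_{jk}C_{kj}$,
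evaluated in the eigenbasis of the mean single-atom state. The rank of this form
is twice the number of pairs $j<k$ with $p_j\ne p_k$. That number is $d-1$ for a
pure state and never exceeds $M$.

These oscillators are known in quantum statistics. Kahn and Gu\c{t}\u{a}
\cite{KG09} proved that states near $\rho^{\otimes N}$ are asymptotically
equivalent to displaced thermal states of $M$ oscillators together with
classical Gaussian variables. Their conversion uses abstractly defined channels;
an implementation by coupling to a field was given for $d=2$ \cite{GJK08}. Spin
waves of individual sublevel pairs appear in the theory of light storage in
unpolarized atoms \cite{Jenkins06}, and dark states of partially polarized
spins $1/2$ have been proposed as a memory for one qubit \cite{Taylor03}. What
we add is a light--atom interface that writes and reads arbitrary states of all
$M$ modes and fills the whole available Hilbert space.

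Let us start from the usual Faraday interaction of a hyperfine level with
$d=2F+1$ sublevels \cite{OF05,Hammerer10}. Light propagates along $z$ and couples
to $J_z=\sum_sF_z^{(s)}$. We take weak $y$-polarized modes $a_{jk}$, $j<k$, of a
resonator around the sample. Each is accompanied by its own strong $x$-polarized
field in the same spatial mode, from which it is offset in frequency by
$\Omega_{jk}$. Different strong fields are far apart in frequency. Treating them
classically gives
\begin{equation}
 H_F=\hbar\sum_{j<k}\left(\chi_{jk}a_{jk}e^{-i\Omega_{jk}t}+{\rm h.c.}\right)J_z,
 \label{faraday}
\end{equation}
where $\chi_{jk}$ is proportional to the amplitude of the strong field. In the
Zeeman basis along a transverse axis, $F_z$ connects neighboring levels only,
which is why higher coherences seemed to require multiphoton transitions. We use
instead the basis
\begin{equation}
 |j\rangle=d^{-1/2}\sum_{m=-F}^{F}e^{2\pi ijm/d}|F,m\rangle_z .
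\end{equation}
Since $\sum_{m=0}^{d-1}m\zeta^m=d/(\zeta-1)$ for $\zeta^d=1$, $\zeta\ne1$, the
elements $f_{jk}=\langle j|F_z|k\rangle$ satisfy $f_{jj}=0$ and
\begin{equation}
 |f_{jk}|=\frac{1}{2|\sin[\pi(j-k)/d]|}\ge\frac12,\qquad j\ne k.
\end{equation}
Thus every coherence couples to light directly. The same holds in a generic
basis for any nonscalar coupling operator, such as the electron spin acting on
both hyperfine levels, because each $f_{jk}$ is a nonzero analytic function of
the basis.

To separate the coherences we give the states $|j\rangle$ energies
$\hbar\omega_j$ whose differences are all distinct. These shifts, and the
rotation of a partially pumped sample into the new basis, are the same
single-atom operations on all atoms. They can be applied between short probe
intervals, using the arbitrary unitary control of the ground manifold that has
been demonstrated for cesium \cite{Control}. Choose
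$\Omega_{jk}=\omega_k-\omega_j$. When the frequencies are well separated
compared with the couplings, the rotating-wave approximation leaves only the
terms $\hbar\chi_{jk}f_{kj}a_{jk}S_{kj}+{\rm h.c.}$ With
$\chi_{jk}f_{kj}=\kappa/\sqrt{w_{jk}}$ we obtain
\begin{equation}
 H_{\rm BS}=\hbar\kappa\sum_{j<k}
 \left(a_{jk}b_{jk}^\dagger+a_{jk}^\dagger b_{jk}\right).
 \label{BS}
\end{equation}
Reversing the sign of one $\Omega_{jk}$ turns that term into a two-mode
squeezer, and using both sidebands gives a coupling of the quantum nondemolition
type. The three interactions of Ref.~\cite{OF05} are therefore available for
each of the $M$ coherences. From here on we treat the rotating-wave Hamiltonian
exactly.

To write, we apply Eq.~(\ref{BS}) for a time $T=\pi/(2\kappa)$ and discard the
light. To read, we apply it with $\kappa\to-\kappa$ to fresh modes in the
vacuum. The $b_{jk}$ are not exactly bosonic, and different coherences interact
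through Eq.~(\ref{comm}), so the error has to be bounded. Put
$\delta S_{jk}=S_{jk}-Np_j\delta_{jk}$. Define $G_{jj}=0$ and
$G_{jk}=G_{kj}^\dagger=a_{jk}^\dagger/\sqrt{w_{jk}}$ for $j<k$. Then
$H_{\rm BS}=\hbar\kappa\sum_{jk}G_{jk}S_{jk}$, and Eq.~(\ref{comm}) gives
\begin{gather}
 \dot a_{jk}=-i\kappa b_{jk},\qquad
 \dot b_{jk}=-i\kappa(a_{jk}+R_{jk}),\\
 R_{jk}=\frac{1}{\sqrt{w_{jk}}}\sum_l
 \left(G_{kl}\,\delta S_{jl}-G_{lj}\,\delta S_{lk}\right).
 \label{R}
\end{gather}
Integrating over both pulses, and marking the read pulse by a prime, we find
\begin{equation}
 a^{\rm out}_{jk}-a^{\rm in}_{jk}=\kappa\int_0^T\!
 \left[R_{jk}(t)\sin\kappa t-R'_{jk}(t)\cos\kappa t\right]dt .
 \label{inout}
\end{equation}

We control the remainder with a conserved quantity, as in the energy--Casimir
method of stability theory \cite{Holm85}. Consider the positive operator
\begin{align}
 Y&=\sum_{jk}\delta S_{jk}^\dagger\delta S_{jk}
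   =\sum_{jk}\delta S_{jk}\delta S_{jk}^\dagger\nonumber\\
  &=\sum_{jk}S_{jk}S_{kj}-2N\sum_jp_jS_{jj}+N^2\tr\rho^2 .
\end{align}
The first term in the last line commutes with all $S_{jk}$. Absorbing a photon
from $a_{jk}$ moves one atom from $j$ to $k$ and so raises $Y$ by $2w_{jk}$.
Hence
\begin{equation}
 E=Y+2\sum_{j<k}w_{jk}a_{jk}^\dagger a_{jk}
\end{equation}
is conserved during each pulse. Let $q=\min_j(p_j-p_{j+1})$ and $w=Nq$, let $n$
be the total photon number of the coupled modes, and let $\Phi$ be a
purification of the initial state of the whole system. The sum in Eq.~(\ref{R})
has $2(d-1)$ nonzero terms, each with a different entry of $\delta S$. Every
entry of $G$ obeys $G^\dagger G\le(n+1)/w$ and commutes with $\delta S$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}
 \|R_{jk}\Phi\|^2\le\frac{2(d-1)}{w^2}\langle(n+1)Y\rangle
 \le\frac{d-1}{4w^3}\langle(E+2w)^2\rangle .
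 \label{Rbound}
\end{equation}
The last step uses $8w(n+1)Y\le[Y+2w(n+1)]^2\le(E+2w)^2$, in which all
operators commute. The same bound holds for $R_{jk}^\dagger$. Its right side is
constant during a pulse. It is unchanged by permutations of the atoms and cannot
increase when the light is replaced by vacuum. We thus need only its initial
value.

For this, write $Y=\sum_sy_{ss}+2\sum_{s<s'}y_{ss'}$, where $y_{ss'}$ collects
the contribution of atoms $s$ and $s'$. We have
$y_{ss}=d-2\rho^{(s)}+\tr\rho^2$, of norm at most $d+1$. For $s\ne s'$ we have
$y_{ss'}=\mathcal P-u$, where $\mathcal P$ swaps the two atoms and
$u=\rho^{(s)}+\rho^{(s')}-\tr\rho^2$. In the state $\rho^{\otimes N}$,
$\langle\mathcal Pu\rangle=\langle u^2\rangle=2\tr\rho^3-(\tr\rho^2)^2$, so
$\langle y_{ss'}^2\rangle=1-\langle u^2\rangle\le1$. Terms belonging to
different pairs are uncorrelated, because averaging $y_{ss'}$ over either atom
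gives zero. It follows that $\|Y\Phi\|\le N(d+1+\sqrt2)\le N(d+3)$. With
$\bar n=\langle n^2\rangle^{1/2}$ for the input light and $w_{jk}\le N$, we get
$\|(E+2w)\Phi\|\le N(d+5+2\bar n)$. Both weights in Eq.~(\ref{inout}) integrate
to one, so for every mode and every input state
\begin{equation}
 \big\|(a^{\rm out}_{jk}-a^{\rm in}_{jk})\Phi\big\|^2\le\epsilon
 \equiv\frac{(d-1)(d+5+2\bar n)^2}{Nq^3},
 \label{noise}
\end{equation}
and likewise for the creation operators.

This bound on the added noise also bounds the infidelity. Let each input mode
$a$ form a two-mode squeezed vacuum, of mean photon number $n_0$, with a
reference mode $e$. The input is the joint vacuum of the annihilation operators
$\sqrt{n_0+1}\,a-\sqrt{n_0}\,e^\dagger$ and
$\sqrt{n_0+1}\,e-\sqrt{n_0}\,a^\dagger$. By Eq.~(\ref{noise}), their total
occupation at the output is at most $M(2n_0+1)\epsilon$, and so is the
infidelity. Any fixed state of bounded photon number can be obtained from this
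input by filtering the reference modes, with a probability independent of $N$.
It is therefore retrieved with infidelity $O(1/N)$, even if it is entangled
across all $M$ modes. No measurement, feedback, or cooling of the collective
modes is involved.

Let us now ask how many qubits a collective memory can hold. By Schur--Weyl
duality \cite{GW09} the atomic Hilbert space is
$\bigoplus_\lambda V_\lambda\otimes K_\lambda$, where
$\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ runs over partitions of $N$. The
$S_{jk}$ act on the irreducible $U(d)$ representation $V_\lambda$, and
permutations act irreducibly on $K_\lambda$. Define
\begin{equation}
 D_N=\max_\lambda\dim V_\lambda
 =\max_\lambda\prod_{j<k}\frac{\lambda_j-\lambda_k+k-j}{k-j}.
\end{equation}
Each factor is at most $N+1$. If all gaps $\lambda_j-\lambda_{j+1}$ are at least
$\lfloor N/M\rfloor$, which is possible, each factor is at least $N/M$. Hence
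\begin{equation}
 M\log_2(N/M)\le\log_2D_N\le M\log_2(N+1).
 \label{DN}
\end{equation}
This count is familiar from the compression of mixed states \cite{Yang16}. A
fully polarized sample with symmetric couplings stays in the sector
$\lambda=(N,0,\dots,0)$, whose dimension is only $\binom{N+d-1}{d-1}$.

That $D_N$ is an upper limit follows from the standard theory of noiseless
subsystems \cite{Knill00}. Atomic motion applies a random permutation between
writing and reading. (For atoms at rest with a permutation-invariant readout,
such a permutation can be inserted without changing the output.) It destroys
coherence between different $\lambda$ and completely depolarizes $K_\lambda$, so
it has Kraus operators of rank at most $D_N$. Take any encoding and decoding of a
$K$-dimensional space, allowing classical records but no other quantum storage.
The Kraus operators $L_\beta$ of the whole process also have rank at most $D_N$.
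The entanglement fidelity therefore obeys
\begin{equation}
 \frac{1}{K^2}\sum_\beta|\tr L_\beta|^2
 \le\frac{D_N}{K^2}\sum_\beta\tr L_\beta^\dagger L_\beta=\frac{D_N}{K}.
 \label{converse}
\end{equation}

Reaching this limit requires photon numbers of order $N$, for which the
oscillator picture fails. We use adiabatic passage, which is known to store
large photon numbers in the symmetric sector \cite{Fleischhauer00}, and describe
the readout first. It consists of stages $r=d,d-1,\dots,2$. Stage $r$ involves
only the modes $a_j\equiv a_{jr}$, $j<r$, with Fock space $\mathcal F_r$ and
total photon number $n_r$. We make their couplings $\chi_{jr}f_{rj}$ equal and
chirp their strong fields together. In the frame following the chirp,
\begin{gather}
 H_r=\hbar g\left[n_r\cos\varphi-(A+A^\dagger)\sin\varphi\right],
 \label{chirp}\\
 A=\sum_{j<r}a_j^\dagger S_{jr},\nonumber
\end{gather}
where $g>0$ and $\varphi$ grows uniformly from $0$ to $\pi$ in a time $\tau$.
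The pulses do not depend on $\lambda$.

We need two facts from representation theory \cite{GW09}. Let
$|\lambda\rangle\in V_\lambda$ be the highest-weight vector, with
$S_{jj}|\lambda\rangle=\lambda_j|\lambda\rangle$ and $S_{jk}|\lambda\rangle=0$
for $j<k$. The $S_{jk}$ with $j,k\le r$ generate from it an irreducible $U(r)$
representation $V^{(r)}$, so that $V^{(d)}=V_\lambda$ and $V^{(1)}$ is spanned by
$|\lambda\rangle$. The first fact is the branching rule. Under $U(r-1)$, the
space $V^{(r)}$ splits into irreducible components $V_\nu$, one for each $\nu$
with
\begin{equation}
 \lambda_j\ge\nu_j\ge\lambda_{j+1},\qquad j<r.
 \label{branch}
\end{equation}
We denote their projectors by $P_\nu$ and put $|\nu|=\sum_j\nu_j$. The component
with all $\nu_j=\lambda_j$ is $V^{(r-1)}$. It is the common kernel of the
$S_{jr}$, $j<r$, because this kernel is $U(r-1)$ invariant and any highest-weight
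vector in it is one for $U(r)$. The second fact is Pieri's rule. Let $U(r-1)$ act
jointly on atoms and light, with generators $S_{jk}-a_k^\dagger a_j$; these
commute with $A$, $n_r$, and $P_\nu$. Then $V_\nu\otimes\mathcal F_r$ consists of
one copy of each $V_\mu$ with
\begin{equation}
 \nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\nu_{r-1}\ge\mu_{r-1},
 \label{pieri}
\end{equation}
and this copy has $|\nu|-|\mu|$ photons.

The main step is to show that the sweep meets no level crossing. Take a nonzero
vector $v$ in one component $V_\mu\subset V^{(r)}$, and define
\begin{equation}
 \Psi=e^{A}\,v\otimes|0\rangle,\qquad \Psi_\nu=P_\nu\Psi .
\end{equation}
This construction is borrowed from vector coherent state theory \cite{Hecht87}.
The exponential series terminates. Since $A$ raises both $n_r$ and $|\nu|$ by
one, $\Psi_\nu$ has $|\nu|-|\mu|$ photons. The $S_{jr}$ commute with each other,
and hence
\begin{equation}
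 a_j\Psi=S_{jr}\Psi,\qquad a_j\Psi_\nu=P_\nu S_{jr}\Psi .
 \label{dark}
\end{equation}
The operator $\sum_jS_{rj}P_\nu S_{jr}$ is positive and commutes with $U(r-1)$
acting on the atoms. By Schur's lemma it equals $\sum_{\nu'}c_{\nu\nu'}P_{\nu'}$,
where $c_{\nu\nu'}\ge0$ vanishes unless $|\nu'|=|\nu|-1$. Equation~(\ref{dark})
then gives
\begin{gather}
 A^\dagger\Psi_\nu=\sum_{\nu'}c_{\nu\nu'}\Psi_{\nu'},\label{down}\\
 (|\nu|-|\mu|)\|\Psi_\nu\|^2=\sum_{\nu'}c_{\nu\nu'}\|\Psi_{\nu'}\|^2.
 \label{norms}
\end{gather}

The span of the nonzero $\Psi_\nu$ is invariant under $n_r$ and, by
Eq.~(\ref{down}), under $A^\dagger$. To see that it is invariant under $A$,
consider $P_\nu A\Psi_{\nu'}$. If $\Psi_\nu=0$, Eq.~(\ref{norms}) gives
$\sum_j\|P_\nu S_{jr}\Psi_{\nu'}\|^2=c_{\nu\nu'}\|\Psi_{\nu'}\|^2=0$, so this
vector vanishes. If $\Psi_\nu\ne0$, the maps $v\mapsto P_\nu A\Psi_{\nu'}$ and
$v\mapsto\Psi_\nu$ both intertwine $V_\mu$ with $V_\nu\otimes\mathcal F_r$. They
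are proportional, because that space contains $V_\mu$ only once. The dynamics
starting from $\Psi_\mu=v\otimes|0\rangle$ is thus confined to this
finite-dimensional span.

In the orthonormal basis $\Psi_\nu/\|\Psi_\nu\|$, Eq.~(\ref{down}) shows that all
off-diagonal elements of $H_r$ are real and nonpositive. By Eq.~(\ref{norms}),
each basis vector containing photons is linked by a nonzero element of
$A+A^\dagger$ to one with a photon fewer, and so eventually to $\Psi_\mu$. The
Perron--Frobenius theorem now implies that the lowest eigenvalue is nondegenerate
for $0<\varphi<\pi$. At $\varphi=0$ the unique ground state is $\Psi_\mu$. At
$\varphi=\pi$ the ground states are the $\Psi_\nu$ of largest photon number. By
Eq.~(\ref{dark}), the part of $\Psi$ with largest photon number is annihilated by
every $S_{jr}$. It therefore lies in $V^{(r-1)}\otimes\mathcal F_r$ and consists
of a single $\Psi_\nu$. The gap is thus positive on the whole interval
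$[0,\pi]$.

The adiabatic theorem \cite{Kato50} then applies. Up to an error $O(1/\tau)$, the
sweep maps each $V_\mu\otimes|0\rangle$ isometrically onto the copy of $V_\mu$ in
$V^{(r-1)}\otimes\mathcal F_r$. The acquired phase is the same for all
$v\in V_\mu$, since by Schur's lemma the matrix of $H_r$ does not depend on $v$.
Now compare Eq.~(\ref{pieri}) for $\nu_j=\lambda_j$ with Eq.~(\ref{branch}) for
$\mu$. The only copies in $V^{(r-1)}\otimes\mathcal F_r$ that are not reached have
$\mu_{r-1}<\lambda_r$, and these contain more than $\lambda_{r-1}-\lambda_r$
photons.

Let $U$ be the product of all the stages. Up to $O(1/\tau)$, it maps
$V_\lambda\otimes|0\rangle$ onto $|\lambda\rangle\otimes\mathcal C_\lambda$, where
$\mathcal C_\lambda$ is a subspace of the $M$ optical modes with
$\dim\mathcal C_\lambda=\dim V_\lambda$. Following the stages backward shows that
$\mathcal C_\lambda$ contains every state with
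\begin{equation}
 n_r\le\lambda_{r-1}-\lambda_r,\qquad r=2,\dots,d.
 \label{code}
\end{equation}
To write, we apply $U^\dagger$, which consists of the same chirps in the opposite
order and with the opposite sign of the coupling. For
$\psi\in\mathcal C_\lambda$, possibly entangled with a reference, this leaves the
light in the vacuum with probability $P_0=1-O(\tau^{-2})$. To read, we apply $U$
with fresh vacuum modes. All adiabatic phases cancel, and $\psi$ is recovered
with fidelity at least $P_0^2$. Permutations during storage act only on
$K_\lambda$ and have no effect.

The memory is initialized by one run of $U$ whose output light is discarded. This
leaves the atoms in $|\lambda\rangle$, with $\lambda$ random. For the state
$\rho^{\otimes N}$, the mean of $\sum_j(\lambda_j-Np_j)^2$ is at most $dN$
(Theorem~1.1 of Ref.~\cite{OW16}). A gap $\lambda_{r-1}-\lambda_r$ smaller than
$Nq/2$ would make this sum exceed $N^2q^2/8$, which has probability at most
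$8d/(Nq^2)$. Apart from such events, Eq.~(\ref{code}) lets each of the $M$ modes
hold up to $Nq/[2(d-1)]$ photons at the same time, without any knowledge of
$\lambda$. This already stores $M\log_2N-O(1)$ qubits.

To use the largest sector $\lambda^*$, we take $p_j=\lambda_j^*/N$, which produces
that sector with nonzero probability. After initialization we measure the
populations $S_{jj}=\lambda_j$, and we repeat until $\lambda^*$ is found.
Together with Eq.~(\ref{converse}), this shows that a $K$-dimensional space can
be stored in a collective memory with arbitrarily small error if and only if
$K\le D_N$. The capacity in qubits is
\begin{equation}
 Q=\log_2D_N=\frac{d(d-1)}{2}\log_2N+O(1),
 \label{capacity}
\end{equation}
and it is attained with couplings that are linear in both the field and the
collective atomic operators.

As an example, take $N=10^{12}$ cesium atoms in the level $F=4$, with equally
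spaced populations $p_j=(d-j)/M$. Then $M=36$ and $q=1/36$, and
Eq.~(\ref{noise}) gives $\epsilon<5\times10^{-4}$ for $\bar n=10$. By
Eq.~(\ref{DN}) the capacity exceeds 1248 qubits, whereas the symmetric sector
holds fewer than 304. With both hyperfine levels, $d=16$, there are 120 modes
instead of 15, and more than 3954 qubits instead of fewer than 558. These
capacities are limits of principle. We have not bounded the growth of the sweep
time with $N$, and states with so many photons are very sensitive to loss. The
scheme suited to experiments is the single pulse of Eq.~(\ref{BS}).

For that scheme we estimate decoherence in the usual linearized description.
Suppose that collisions reset each atom to $\rho$ at a rate $\gamma$. Each
$b_{jk}$ then decays as $e^{-\gamma t}$ and gains
$(1-e^{-2\gamma t})p_k/(p_j-p_k)$ noise quanta. For equally spaced populations
this is at most $2(d-2)\gamma t$, independent of $N$. The rate of spontaneous
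scattering per atom during a pulse is proportional to
\begin{equation}
 \sum_{j<k}|\chi_{jk}|^2
 =\frac{\kappa^2}{N}\sum_{j<k}\frac{1}{|f_{jk}|^2(p_j-p_k)} .
\end{equation}
At fixed drive power $T\propto N^{-1/2}$, so both scattering and resonator loss
during the transfer become small for a large sample. The cost is nevertheless
substantial. In our example the last sum is about 920, compared with $1/2$ for
the single standard mode of a polarized sample. At equal $\kappa$ and equal
scattering, the optical depth per stored mode must be about 50 times larger. We
have not optimized the basis or the populations to reduce this factor. Smaller
spins are a natural first test: $F=1$ gives 3 modes instead of 2, and $F=2$
gives 10 instead of 4.

In conclusion, a partially polarized sample can store one optical mode in every
coherence of its atoms, so the number of modes of a collective memory grows
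quadratically with the number of sublevels. A single Faraday pulse transfers all
of these modes with added noise $O(1/N)$, and chirped pulses reach the exact
capacity allowed by permutation symmetry.

\end{document}
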